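\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rc}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calH}{\mathcal H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\title{Matrix Star-Triangle and Star-Star Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
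We show that Kashaev's matrix star--triangle relations are equivalent to a star--star relation together with a semisimplicity condition. We prove that his $\mathfrak{sl}_n$ chiral Potts weights form a non-degenerate solution, and determine exactly for which moduli and rapidities this holds. We also construct solutions with the two multisets of dimensions exchanged, and prove that in the smallest non-commutative case there are none.
\end{abstract}
\maketitle

\section{Introduction}

The chiral Potts model~\cite{BPA} is integrable because its weights obey the star--triangle relations (STR). For its $\mathfrak{sl}_n$ generalizations~\cite{BKMS,DJMM1}, this role is played by a star--star relation, obtained by Bazhanov and Baxter from their three-dimensional model~\cite{BB}. A star--star relation suffices for the commutativity of transfer matrices~\cite{Bax}, and it is usually regarded as the weaker substitute that remains when the STR fail. A recent account of its solutions with finitely many spin states is given in~\cite{Y}.

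The constant STR define the spin models of Jones~\cite{J}. There, one weight matrix determines the other up to a gauge transformation~\cite{Jae}, and the inversion relations follow from invertibility assumptions~\cite{CGM}. The Gaussian spin models of~\cite{GJ} were extended by Date, Jimbo, Miki and Miwa~\cite{DJMM2} to braid group representations attached to bilinear forms that need not be symmetric. For a special form, they related these representations to the $\mathfrak{sl}_n$ models.

Kashaev~\cite{K} has recently introduced matrix star--triangle relations (MSTR). A solution consists of weights $w$ and $v$, labelled by two sets $A$ and $B$ of vector spaces, which satisfy a cubic identity and several non-degeneracy conditions. His main result gives weights $v$ that satisfy the identity together with the $\mathfrak{sl}_n$ chiral Potts weights $w$. The non-degeneracy conditions are left open~\cite[Remark~7]{K}. He also points out that no solution is known in which the multisets of dimensions of his simplest example are exchanged, that is, $\dim A=\langle2\rangle$ and $\dim B=\langle1^4\rangle$~\cite[Remark~4]{K}.

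In this work, we settle both questions and identify the mechanism behind the construction. For arbitrary $A$, the star--star relation is the associativity of a product defined by $w$. We show that it holds exactly when the MSTR can be solved in some algebra, and that this algebra and $v$ are then unique (Theorem~\ref{thm:star}). For the $\mathfrak{sl}_n$ models, we prove that Kashaev's weights are a solution in the full sense, for all $n$, all roots of unity and all the moduli he allows. We give the inverses and the exact degenerate locus, and show that his restriction on the moduli is necessary (Theorem~\ref{thm:potts}). Finally, we obtain solutions with the dimensions exchanged whenever $3\nmid n$, and prove that the type $\langle2\rangle$, $\langle1^4\rangle$ admits no solution, constant or rapidity-dependent (Theorem~\ref{thm:exchange}).

\section{The MSTR, the star--star relation and first examples}

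\subsection{Definitions}
We work over $\C$. For a finite set $A$ of non-zero finite-dimensional vector spaces, put
\[
P=\bigoplus_{a\in A}\End(a),\qquad H=\bigoplus_{a\in A}a\otimes a,\qquad M=\dim P=\dim H.
\]
We embed $P$ in $\End(H)$ by its action on the first tensor factors. For $w\in\End(H)$, define
\[
\theta_w\colon P\otimes P\to\End(H),\qquad f\otimes g\mapsto fwg .
\]
A tensor in $E_1\otimes E_2$ is \emph{non-degenerate} if it induces an isomorphism $E_1^*\to E_2$.

Rapidities run over an irreducible variety $\mathcal X$, and the weights $w_{pq}=w(p,q)$ and $v_{pq}=v(p,q)$ are rational functions on $\mathcal X^2$. Unless stated otherwise, conditions are imposed at generic points. Constant solutions correspond to $\mathcal X$ being a point.

\begin{definition}\label{def:mstr}
An element $w\in\End(H)$ is \emph{admissible} if it is invertible and $\theta_w$, $\theta_{w^{-1}}$ are bijective. A \emph{partner} of an admissible weight $w_{pq}$ is a unital algebra $Q$ with an invertible weight $v_{pq}\in Q\otimes P$, such that $v_{pq}$ and $v_{pq}^{-1}$ are non-degenerate and
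\begin{equation}\label{eq:mstr}
w_{pq}\,v_{pr}\,w_{qr}=v_{qr}\,w_{pr}\,v_{pq}\quad\text{in }Q\otimes\End(H).
\end{equation}
The pair $(w,v)$ is a \emph{solution of the MSTR} if $Q$ is semisimple, $Q=\bigoplus_{b\in B}\End(b)$.\hfill$\diamond$
\end{definition}

\begin{remark}
This is \cite[Definition~1]{K} with its non-degeneracy conditions. Indeed, $\theta_w$ is bijective if and only if each block $w_{a,a'}$ is a non-degenerate tensor in $\Hom(a',a)^{\otimes2}$, which is the invertibility of the rotated weight $\widetilde w_{a,a'}$ of~\cite{K}. The dual-basis conditions of~\cite{K} say that the maps $Q^*\to P$ induced by $v$ and $v^{-1}$ are onto, and there $\dim Q=\dim P$. As in~\cite{K}, $\dim A$ and $\dim B$ denote the multisets of dimensions, with exponents indicating multiplicities.\hfill$\diamond$
\end{remark}

\subsection{The star--star relation as associativity}
Let $w$ be admissible. Define $D_{pqr}\colon P\to P\otimes P$ and a product on $E=P^*$ by
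\[
w_{pq}fw_{qr}=\theta_{w_{pr}}(D_{pqr}f),\qquad \phi*_{pqr}\phi'=(\phi\otimes\phi')\circ D_{pqr}.
\]
Write $v[\phi]=(\id\otimes\phi)v$. Since $\theta_{w_{pr}}$ is injective, \eqref{eq:mstr} is equivalent to
\begin{equation}\label{eq:hom}
v_{qr}[\phi]\,v_{pq}[\phi']=v_{pr}[\phi*_{pqr}\phi'],\qquad \phi,\phi'\in E .
\end{equation}
By the \emph{star--star relation} for $w$ we mean the identity
\begin{equation}\label{eq:ss}
(\phi*_{qrs}\phi')*_{pqs}\phi''=\phi*_{prs}(\phi'*_{pqr}\phi'').
\end{equation}

To explain the name, let all $a\in A$ be one-dimensional. Then $w$ is a matrix $(W_{xy})$, and admissibility means that it is invertible and that neither it nor its inverse has a zero entry. In the standard basis of $E$,
\begin{equation}\label{eq:C}
\delta_x*_{pqr}\delta_y=\sum_m\frac{W_{xm}(p,q)W_{my}(q,r)}{W_{xy}(p,r)}\,\delta_m .
\end{equation}
So \eqref{eq:ss} takes the familiar form
\begin{multline*}
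\frac{W_{uz}(q,s)}{W_{xy}(q,s)}\sum_m\frac{W_{xm}(q,r)W_{my}(r,s)W_{mu}(p,q)}{W_{mz}(p,s)}\\
=\frac{W_{xu}(p,r)}{W_{yz}(p,r)}\sum_m\frac{W_{ym}(p,q)W_{mz}(q,r)W_{um}(r,s)}{W_{xm}(p,s)}.
\end{multline*}

Return to general $A$ and fix a generic $o\in\mathcal X$. Define $L_{qr}\in\End(E)\otimes P$ by $L_{qr}[\phi]\phi'=\phi*_{oqr}\phi'$. It is invertible by Step~1 below, and we put
\[
\Gamma_{qr}=(\tr_E\otimes\id\otimes\id)\big((L_{qr})_{12}(L_{qr}^{-1})_{13}\big)\in P\otimes P.
\]
This tensor depends only on $w$.

\begin{theorem}\label{thm:star}
Let $w$ be admissible.
\begin{enumerate}
\item[(i)] The weight $w$ has a partner if and only if it satisfies the star--star relation~\eqref{eq:ss}.
\item[(ii)] The partner is unique up to isomorphisms of $Q$ and gauge transformations $v_{pq}\mapsto g_qv_{pq}g_p^{-1}$ with $g_p\in Q^\times$.
\item[(iii)] The algebra $Q$ is semisimple if and only if $\Gamma$ is non-degenerate. This is automatic if $w$ is constant and all $a\in A$ are one-dimensional.
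\end{enumerate}
\end{theorem}

Thus $w$ belongs to a solution of the MSTR exactly when \eqref{eq:ss} holds and $\Gamma$ is non-degenerate. For one-dimensional $a$, the ordinary STR are the case $Q\simeq\C^M$. For constant weights, that case of (ii) is the gauge theorem of~\cite{Jae}.

\begin{proof}
If a partner exists, then \eqref{eq:ss} follows from \eqref{eq:hom}, the associativity of $Q$ and the injectivity of $\phi\mapsto v_{ps}[\phi]$. Steps 1--3 prove the converse.

\step{Step 1: properties of $L$.}
As in Hopf--Galois theory, consider the two endomorphisms
\[
g\otimes f\mapsto(g\otimes1)D_{oqr}f,\qquad f\otimes g\mapsto (D_{oqr}f)(1\otimes g)
\]
of $P\otimes P$. Followed by $\theta_{w_{or}}$, they give $gw_{oq}fw_{qr}$ and $w_{oq}fw_{qr}g$, so both are bijective. Let $P$ act faithfully on $P^*$ by $(f\phi)(g)=\phi(gf)$. Up to the order of the factors, the first map is the transpose of the action of $L_{qr}$ on $E\otimes P^*$. Hence $L_{qr}$ is invertible. If $L_{qr}[\phi]=0$, then $\phi\otimes\id$ annihilates the image of the second map, so $\phi=0$. Hence the space $\calL_{qr}=L_{qr}[E]\subset\End(E)$ has dimension $M$.

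\step{Step 2: the algebra.}
Assume \eqref{eq:ss}. For $p=o$, it says that $L$ satisfies \eqref{eq:hom}. In particular, $\calL_{rs}\calL_{qr}\subset\calL_{qs}$. Fix a generic point $t$ and put
\[
\calH_{qr}=\{T\in\End(E)\mid T\calL_{tq}\subset\calL_{tr}\}.
\]
These are the morphism spaces $q\to r$ of a linear category, and $\calL_{qr}\subset\calH_{qr}$.

Choose $a\in A$ and let $d=\dim a$. The $a$-component $\ell_{qr}$ of $L_{qr}$ is an invertible $d\times d$ matrix with entries in $\calL_{qr}$. Right multiplication by $\ell_{tq}$ embeds the $d\times d$ matrices over $\calH_{qr}$ into those over $\calL_{tr}$. Therefore $\dim\calH_{qr}\le M$, also for $q=r$, and $\calH_{qr}=\calL_{qr}$ for generic $(q,r)$.

Left multiplication by $\ell_{qr}$ maps $\calL_{tq}^{\oplus d}$ injectively into $\calL_{tr}^{\oplus d}$, hence onto it. So the entries of $\ell_{qr}^{-1}$ lie in $\calH_{rq}$, which means that $q^{\oplus d}\simeq r^{\oplus d}$. The Krull--Schmidt theorem, applied to projective modules over the finite-dimensional algebra $\End(q\oplus r)$, gives $q\simeq r$. Thus $\calL_{qr}$ contains an invertible operator.

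Fix a generic $q_0$, and choose $\phi$ so that $g_r=L_{q_0r}[\phi]$ is invertible for one, and hence for generic, $r$. By dimension, $g_r^{-1}\in\calH_{rq_0}$. Put
\[
Q=\calH_{q_0q_0},\qquad v_{qr}=g_r^{-1}L_{qr}\,g_q\in Q\otimes P .
\]
Then $v$ satisfies \eqref{eq:hom}. It is non-degenerate because $\phi\mapsto v_{qr}[\phi]$ is injective and $\dim Q\le M$. It is invertible in $\End(E)\otimes P$, hence in the unital subalgebra $Q\otimes P$.

\step{Step 3: the inverse of $v$.}
Let $P'\subset P$ be the smallest subspace with $v_{qr}^{-1}\in Q\otimes P'$. Rewrite \eqref{eq:mstr} as
\[
w_{pr}v_{pq}w_{qr}^{-1}=v_{qr}^{-1}w_{pq}v_{pr}.
\]
Applying all linear forms on $Q$ gives $w_{pr}Pw_{qr}^{-1}\subset P'w_{pq}P$, where products denote linear spans. Multiply on the right by $P$. Since $Pw_{qr}^{-1}P=\End(H)$, we get $P'w_{pq}P=\End(H)$, and so $\dim P'=M$. This proves (i).

\step{Step 4: uniqueness.}
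Given partners $(Q,v)$ and $(Q',v')$, define linear bijections $F_{pq}\colon Q\to Q'$ by $v_{pq}[\phi]\mapsto v'_{pq}[\phi]$. By \eqref{eq:hom},
\[
F_{qr}(x)F_{pq}(y)=F_{pr}(xy).
\]
Taking $x=1$ shows that $u_{qr}=F_{qr}(1)$ is invertible and that $u_{qr}=u_{or}u_{oq}^{-1}$. After a gauge transformation of $v'$, we may therefore assume that $u_{qr}=1$. Taking $x=1$ or $y=1$ now gives $F_{pq}=F_{pr}=F_{qr}$. So $F$ is constant and is an algebra isomorphism.

\step{Step 5: semisimplicity.}
Identify the source and the target of $L_{qr}[\phi]$ with $Q$ by means of $v_{oq}[\,\cdot\,]$ and $v_{or}[\,\cdot\,]$. By \eqref{eq:hom}, this operator becomes left multiplication by $v_{qr}[\phi]$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma=(\Tr\otimes\id\otimes\id)(v_{12}v_{13}^{-1}),
\end{equation}
where $\Tr$ is the trace of the regular representation of $Q$. As $v$ and $v^{-1}$ are non-degenerate, $\Gamma$ is non-degenerate exactly when the form $\Tr(xy)$ is. This holds exactly when $Q$ is semisimple.

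In the constant scalar case, put $V_x=v[\delta_x]$. By \eqref{eq:C}, $L[\delta_x]$ is conjugate to $W$, so $\Tr V_x=\tr W$. The $(x,y)$ entry of $vwv^{-1}=w^{-1}vw$ is
\[
W_{xy}V_xV_y^{-1}=\sum_m(W^{-1})_{xm}W_{my}V_m .
\]
Taking traces, we find $\Tr(V_xV_y^{-1})=0$ for $x\ne y$. So $\Gamma$ is $M$ times the identity matrix.
\end{proof}

\subsection{Twisted group algebras}\label{sec:twist}
Let $G$ be an abelian group of order $M$ with a non-degenerate bicharacter $\chi$, and let $\psi$ be another bicharacter. Let $\mathcal T_\psi$ be the algebra with basis $X_lY_k$, $l,k\in G$, and relations
\[
X_lX_m=\psi(l,m)X_{l+m},\qquad Y_kY_m=\chi(k,m)Y_{k+m},\qquad Y_kX_l=\chi(l,k)X_lY_k .
\]
It is a twisted group algebra of $G\times G$, so it is semisimple and its centre is spanned by monomials. Call $\psi$ \emph{regular} if the centre is $\C$. In that case $\mathcal T_\psi=\End(H)$ with $\dim H=M$.

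Let $P$ be the span of the $X_l$. For $l\neq0$, some $Y_k$ conjugates $X_l$ to a different multiple of itself, so $\tr_HX_l=0$. Therefore $H$ is the regular $P$-module, that is, $H\simeq\bigoplus_{a\in A}a\otimes a$, where $A$ is the set of simple $P$-modules. Let $Q$ be the semisimple algebra with basis $R_k$ and product
\[
R_kR_m=\chi(k,m)\psi(k,m)^{-1}R_{k+m}.
\]
The elements $Z_k=R_k\otimes X_k$ satisfy
\begin{equation}\label{eq:ZY}
Z_kZ_m=\chi(k,m)Z_{k+m},\qquad Y_kZ_l=\chi(l,k)Z_lY_k,
\end{equation}
and these relations do not involve $\psi$.

\begin{lemma}\label{lem:twist}
Let $\psi$ be regular, and let $w=\sum_kc_kY_k$ and $v=\sum_ke_kZ_k$ with all $c_k,e_k\ne0$. Then $\theta_w$ is bijective and $v$ is non-degenerate. Moreover,
\[
w_{pq}v_{pr}w_{qr}=\sum_{k,y}I(k,y)\,e_k(p,r)c_y(p,r)Z_kY_y,\qquad
v_{qr}w_{pr}v_{pq}=\sum_{k,y}\hat I(k,y)\,e_k(p,r)c_y(p,r)Z_kY_y,
\]
where, with $\Pi(m)=\chi(k,m)\chi(m,y-m)$,
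\[
I(k,y)=\sum_{m\in G}\Pi(m)\frac{c_m(p,q)c_{y-m}(q,r)}{c_y(p,r)},\qquad
\hat I(k,y)=\sum_{m\in G}\Pi(m)\frac{e_m(p,q)e_{k-m}(q,r)}{e_k(p,r)} .
\]
\end{lemma}
\begin{proof}
We have $X_{j-m}wX_m=\psi(j-m,m)\sum_k\chi(m,k)c_kX_jY_k$. For each $j$, the matrix of coefficients, indexed by $m$ and $k$, is invertible. So $\theta_w$ is bijective. The claim about $v$ is clear, and the two expansions follow from \eqref{eq:ZY}.
\end{proof}

The choice $\psi=1$ is always regular. It is realized on $H=\C^G$ by $X_l=\operatorname{diag}(\chi(l,x))_{x\in G}$ and $(Y_k)_{xy}=\delta_{y,x+k}\chi(x,k)$. The weights then take the form used in~\cite{K}:
\begin{equation}\label{eq:scalar}
W_{xy}=c_{y-x}\chi(x,y-x),\qquad V_x=\sum_k\chi(k,x)e_kR_k .
\end{equation}

\begin{example}\label{ex:gauss}
For any regular $\psi$, take $c_k=e_k=1$. Then $I=\hat I$ term by term. Since $Y_{j+l}Y_l^{-1}=\chi(j,l)^{-1}Y_j$, we have
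\[
w^{-1}=M^{-1}\sum_kY_k^{-1}=M^{-1}\sum_k\chi(k,k)Y_{-k},
\]
and similarly for $v$. By Lemma~\ref{lem:twist}, this is a constant solution of the MSTR. The braid relation used here is the Gaussian one of~\cite{GJ,DJMM2}.\hfill$\diamond$
\end{example}

\section{The $\mathfrak{sl}_n$ chiral Potts solution}

\subsection{The rapidity curve and the weights}
Let $n,N\ge2$, and let $\omega$ be a primitive $N$-th root of unity. The index $i$ runs over $\Z/n\Z$. Put
\[
G=(\Z/N\Z)^n/\langle(1,\dots,1)\rangle,\qquad M=N^{n-1},\qquad \partial k_i=k_{i+1}-k_i,\qquad \chi(x,y)=\omega^{\sum_ix_i\partial y_i}.
\]
Elements of $G$ are represented by integer vectors, so that $\sum_i\partial k_i=0$ in $\Z$.

Fix matrices $K_i\in SL_2(\C)$ with $K_0=1$. The rapidity curve $\rc\subset\mathbb P^{2n-1}$ of~\cite{BKMS} has homogeneous coordinates $\xi_i,\zeta_i$ and equations
\[
\begin{pmatrix}\xi_i^N\\ \zeta_i^N\end{pmatrix}=K_i\begin{pmatrix}\xi_0^N\\ \zeta_0^N\end{pmatrix}.
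\]
It may be reducible. Choose $\kappa_i$ with $\kappa_i^N=(K_{i+1})_{11}(K_i)_{22}-(K_{i+1})_{12}(K_i)_{21}$. For $p,q\in\rc$, put
\[
\lambda_i=\xi_i(p)\zeta_i(q),\quad \mu_i=\zeta_i(p)\xi_i(q),\qquad
\hat\lambda_i=\xi_{i+1}(p)\zeta_i(q),\quad \hat\mu_i=\zeta_i(p)\xi_{i+1}(q).
\]
Then $\Delta_{pq}=\lambda_i^N-\mu_i^N$ does not depend on $i$, and $\hat\lambda_i^N-\hat\mu_i^N=\kappa_i^N\Delta_{pq}$. We call $p$ and $q$ \emph{separated} if $\Delta_{pq}\neq0$.

For $\lambda^N\ne\mu^N$ and $d\in\Z$, define $\langle\lambda,\mu\rangle_d$ by
\[
\langle\lambda,\mu\rangle_0=1,\qquad \langle\lambda,\mu\rangle_{d+1}=(\lambda-\omega^{-d}\mu)\langle\lambda,\mu\rangle_d .
\]
Increasing $d$ by $N$ multiplies this symbol by $\lambda^N-\mu^N$. So, for separated $p,q$, the numbers
\[
c_k(p,q)=\prod_i\langle\lambda_i,\mu_i\rangle_{\partial k_i},\qquad
e_k(p,q)=\prod_i\langle\hat\lambda_i/\kappa_i,\hat\mu_i/\kappa_i\rangle_{\partial k_i}
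\]
depend only on $k\in G$ and are non-zero. The second formula requires all $\kappa_i\ne0$, and it is obtained from the first by the substitution
\begin{equation}\label{eq:subst}
\xi_i\mapsto\xi_{i+1}/\kappa_i ,
\end{equation}
which preserves $\Delta$. We also need the functions
\begin{gather*}
\calK_{pqr}=\frac1M\sum_{l,m\in G}\chi(m,l)\frac{c_m(p,q)c_l(q,r)}{c_{m+l}(p,r)},\\
S(p,q)=\sum_{j=0}^{N-1}\prod_i\lambda_i^j\mu_i^{N-1-j},\qquad
\Phi(p,q)=M\,S(p,q)\prod_i\frac{\lambda_i-\mu_i}{\Delta_{pq}} .
\end{gather*}
Fix $o\in\rc$ and a regular bicharacter $\psi$, and put
\begin{equation}\label{eq:weights}
w_{pq}=\sum_kc_k(p,q)Y_k,\qquad \hat v_{pq}=\sum_ke_k(p,q)Z_k,\qquad v_{pq}=\calK_{pqo}\,\hat v_{pq}.
\end{equation}
For $\psi=1$, these are the weights of~\cite[Section~3]{K}, where $e_k$ is written $\hat c_k\chi(k,k)$ and $\calK_{pqo}$ is written $\gamma(p,q)$. In that case $\dim A=\langle1^M\rangle$. As shown there, $B$ consists of one space of dimension $N^{(n-1)/2}$ for odd $n$, and of $N$ spaces of dimension $N^{(n-2)/2}$ for even $n$.

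\begin{theorem}\label{thm:potts}
\leavevmode
\begin{enumerate}
\item[(i)] Let all $\kappa_i$ be non-zero, and let $o,p,q,r\in\rc$ be pairwise separated. Then the weights \eqref{eq:weights} satisfy \eqref{eq:mstr}, and
\[
w_{pq}w_{qp}=\Phi(p,q),\qquad v_{pq}v_{qp}=\Phi(p,q).
\]
If $S(p,q)\neq0$, all the non-degeneracy conditions of Definition~\ref{def:mstr} hold at $(p,q)$. If $S(p,q)=0$, neither $w_{pq}$ nor $v_{pq}$ is invertible.
\item[(ii)] Consequently, if all $\kappa_i$ are non-zero, $(w,v)$ is a solution of the MSTR on every irreducible component of $\rc$. Up to isomorphism and gauge, it is the only solution with this $w$.
\item[(iii)] Let $\psi=1$ and let some $\kappa_i$ vanish. On every irreducible component of $\rc$, the weight $w$ is admissible and satisfies the star--star relation, but it belongs to no solution of the MSTR.
\end{enumerate}
\end{theorem}

For $\psi=1$ and irreducible $\rc$, the identity \eqref{eq:mstr} is the main result of~\cite{K}. We include a short proof, since we need the identity at every point and on reducible curves. The inversion relation for $w$ and the star--star relation belong to the known theory of the model, cf.~\cite{BKMS,BB}.

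\subsection{A cyclic sum}
The sum below is a form of the restricted star--triangle relation of~\cite{BB}. We evaluate it by recurrences, following the method of~\cite{KMS,K}.

Let $\Delta_{pq}\Delta_{qr}\ne0$, and choose $\alpha$ with $\alpha^N=(-1)^{N-1}\Delta_{qr}/\Delta_{pq}$. Fix $i$ and omit it from the notation. Write $(\lambda,\mu)$, $(\lambda',\mu')$ and $(\lambda'',\mu'')$ for the values at $(p,q)$, $(q,r)$ and $(p,r)$. The function
\[
T_s(d)=\langle\lambda,\mu\rangle_d\,\langle\lambda',\mu'\rangle_{s-d}\,\omega^{\binom d2}\alpha^d
\]
is $N$-periodic in $d$ and satisfies
\begin{equation}\label{eq:Trec}
T_{s+1}(d)=(\lambda'-\omega^{d-s}\mu')T_s(d),\qquad T_{s+1}(d+1)=\alpha(\omega^d\lambda-\mu)T_s(d).
\end{equation}
Put $\Psi(s,t)=\sum_{d\in\Z/N\Z}T_s(d)\,\omega^{td}$.

For $d_i=\partial m_i$, we have $\sum_im_id_i=-\frac12\sum_id_i^2=-\sum_i\binom{d_i}2$. Summation by parts then gives
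\[
\Pi(m)=\prod_i\omega^{\binom{d_i}2+(k_i-y_{i+1})d_i}.
\]
The map $m\mapsto d$ identifies $G$ with the vectors in $(\Z/N\Z)^n$ of sum zero. Insert the factor $\alpha^{\sum d_i}=1$, and impose the constraint by means of $N^{-1}\sum_h\omega^{h\sum d_i}$. This yields
\begin{equation}\label{eq:sum}
\sum_{m\in G}\Pi(m)c_m(p,q)c_{y-m}(q,r)=\frac1N\sum_{h=0}^{N-1}\prod_i\Psi_i(\partial y_i,\;k_i-y_{i+1}+h).
\end{equation}

\begin{lemma}\label{lem:Psi}
Let $p,q,r$ be pairwise separated and $\xi(q)\zeta(q)\neq0$. Then
\[
\Psi(s,t)=\Psi(0,0)\,\langle\lambda'',\mu''\rangle_s\,\frac{F_\xi(s+t)}{F_\zeta(t)},
\]
where
\[
F_\xi(0)=1,\qquad \frac{F_\xi(j+1)}{F_\xi(j)}=\frac{\alpha\xi(q)}{\alpha\xi(p)+\omega^{-j}\xi(r)},
\]
and $F_\zeta$ is defined in the same way.
\end{lemma}
\begin{proof}
The denominators are non-zero because $\Delta_{qr}\xi(p)^N+\Delta_{pq}\xi(r)^N=\Delta_{pr}\xi(q)^N\ne0$, and likewise for $\zeta$. Summing \eqref{eq:Trec} over $d$, we get
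\[
\Psi(s+1,t)=\lambda'\Psi(s,t)-\omega^{-s}\mu'\Psi(s,t+1)=\alpha\omega^t\big(\lambda\Psi(s,t+1)-\mu\Psi(s,t)\big).
\]
Eliminate $\Psi(s,t+1)$ and $\Psi(s,t)$ in turn, using $\lambda\lambda'-\omega^{-s}\mu\mu'=\xi(q)\zeta(q)(\lambda''-\omega^{-s}\mu'')$. The result is
\begin{align*}
\big(\alpha\xi(p)+\omega^{-s-t}\xi(r)\big)\Psi(s+1,t)&=\alpha\xi(q)(\lambda''-\omega^{-s}\mu'')\Psi(s,t),\\
\big(\alpha\zeta(p)+\omega^{-t}\zeta(r)\big)\Psi(s+1,t)&=\alpha\zeta(q)(\lambda''-\omega^{-s}\mu'')\Psi(s,t+1).
\end{align*}
These recurrences determine $\Psi$ from $\Psi(0,0)$, and the stated expression satisfies them.
\end{proof}

\begin{lemma}\label{lem:inv}
For arbitrary $K_i$ and separated $p,q$, we have $w_{pq}w_{qp}=\Phi(p,q)$.
\end{lemma}
\begin{proof}
The coefficient of $Y_y$ in $w_{pq}w_{qp}$ is the sum \eqref{eq:sum} with $r=p$ and $k=0$. Here $(\lambda',\mu')=(\mu,\lambda)$, and we can take $\alpha=-1$. The recurrences \eqref{eq:Trec} give
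\begin{equation}\label{eq:T0}
T_0(d)=\frac{\lambda-\mu}{\omega^d\lambda-\mu}=\frac{\lambda-\mu}{\Delta_{pq}}\sum_{j=0}^{N-1}(\omega^d\lambda)^j\mu^{N-1-j}
\end{equation}
and
\[
T_s(d)=(\mu-\lambda)\prod_{j=1}^{s-1}(\mu-\omega^{d-j}\lambda),\qquad s\ge1 .
\]
For $y=0$, formula \eqref{eq:T0} shows that \eqref{eq:sum} equals $\Phi(p,q)$.

Let $y\ne0$ in $G$. Fix $h$, and let $\bar y_i\in\{0,\dots,N-1\}$ be the residue of $y_i-h$. Since $y$ is not constant, $s=\bar y_{i+1}-\bar y_i$ is positive for some $i$. The $i$-th factor in \eqref{eq:sum} is a multiple of the coefficient of $(\omega^d)^{\bar y_{i+1}}$ in $T_s(d)$. But $T_s(d)$ is a polynomial in $\omega^d$ of degree at most $s-1<\bar y_{i+1}$. So every term of the sum over $h$ vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:potts}}
In Steps 1--3, all $\kappa_i$ are non-zero.

\step{Step 1: the identity up to a scalar.}
Let $p,q,r$ be pairwise separated, and suppose first that no coordinate of $q$ vanishes. By \eqref{eq:sum} and Lemma~\ref{lem:Psi}, $I(k,y)$ is a multiple of
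\begin{equation}\label{eq:common}
\sum_{h=0}^{N-1}\prod_i\frac{F_{\xi_i}(k_i-y_i+h)}{F_{\zeta_i}(k_i-y_{i+1}+h)},
\end{equation}
with a factor independent of $k$ and $y$. The same calculation applies to $\hat I(k,y)$, after the substitution \eqref{eq:subst} and with $\partial k_i$ in place of $\partial y_i$. The number $\alpha$ is unchanged, and $F_\xi$ is invariant under rescaling of $\xi$. So the $i$-th numerator becomes $F_{\xi_{i+1}}(k_{i+1}-y_{i+1}+h)$, the denominators stay the same, and we obtain \eqref{eq:common} again.

Orthogonality of characters gives $\sum_y\hat I(0,y)=M$, while $\sum_yI(0,y)=M\calK_{pqr}$ by definition. Hence $I=\calK_{pqr}\hat I$, that is,
\begin{equation}\label{eq:proj}
w_{pq}\hat v_{pr}w_{qr}=\calK_{pqr}\,\hat v_{qr}w_{pr}\hat v_{pq}.
\end{equation}
By continuity, the restriction on $q$ can be dropped. Since $\sum_kI(k,0)=M$, we also have $\calK_{pqr}\neq0$.

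\step{Step 2: the scalar.}
We claim that, for pairwise separated $p,q,r,s$,
\begin{equation}\label{eq:cocycle}
\calK_{pqr}\calK_{prs}=\calK_{pqs}\calK_{qrs}.
\end{equation}
This does not involve $\psi$, so take $\psi=1$. By \eqref{eq:scalar}, the elements $\hat V_x=\hat v[\delta_x]$ form a basis of $Q$. Expand $\hat V_0(r,s)\hat V_0(q,r)\hat V_0(p,q)$ with the two possible bracketings, using \eqref{eq:proj} and \eqref{eq:C}. The coefficient of $\hat V_0(p,s)$ is
\[
\frac{1}{\calK_{pqr}\calK_{prs}}\sum_m\frac{c_m(p,q)c_{-m}(q,r)c_m(r,s)}{\chi(m,m)\,c_m(p,s)}
=\frac{1}{\calK_{pqs}\calK_{qrs}}\sum_m\frac{c_{-m}(p,q)c_{m}(q,r)c_{-m}(r,s)}{\chi(m,m)\,c_{-m}(p,s)} .
\]
The two sums agree under $m\mapsto-m$. Call their common value $\Sigma$. Then \eqref{eq:cocycle} holds wherever $\Sigma\ne0$.

Now let the $K_i$ vary as well. Consider the tuples $(K_1,\dots,K_{n-1};p,q,r,s)$ in which the four points are given by affine representatives with non-zero coordinates. They form a covering of a dense open subset of $SL_2(\C)^{n-1}\times(\C^2)^4$, obtained by extracting $N$-th roots of $8n$ functions. A small loop around a generic zero of one of these functions changes only the corresponding root. So the covering is connected, and hence irreducible.

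As $q\to p$ in this family, $\langle\lambda_i,\mu_i\rangle_d$ has order $\lceil d/N\rceil$ in $\Delta_{pq}$. For $m\ne0$ we have $\sum_i\lceil\partial m_i/N\rceil>0$, so $c_m(p,q)\to\delta_{m,0}$ and $\Sigma\to1$. Thus $\Sigma\neq0$ on a dense subset, and \eqref{eq:cocycle} follows everywhere by continuity. Taking $s=o$ in \eqref{eq:cocycle} turns \eqref{eq:proj} into \eqref{eq:mstr}.

\step{Step 3: non-degeneracy.}
The $Z_k$ multiply like the $Y_k$. So Lemma~\ref{lem:inv} and the substitution \eqref{eq:subst} give
\begin{equation}\label{eq:hatPhi}
\hat v_{pq}\hat v_{qp}=\hat\Phi(p,q)=M\,S(p,q)\prod_i\frac{\hat\lambda_i-\hat\mu_i}{\hat\lambda_i^N-\hat\mu_i^N}.
\end{equation}
Both $\Phi$ and $\hat\Phi$ are symmetric in $p$ and $q$. Multiply \eqref{eq:proj} for the triple $(p,q,o)$ on the left by $w_{qp}$, and apply \eqref{eq:proj} for the triple $(q,p,o)$. We find
\[
\Phi\,\hat v_{po}w_{qo}=\calK_{pqo}\calK_{qpo}\hat\Phi\,\hat v_{po}w_{qo}.
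\]
The elements $Z_kY_y$ are linearly independent, so $\hat v_{po}w_{qo}\ne0$. Therefore $v_{pq}v_{qp}=\calK_{pqo}\calK_{qpo}\hat\Phi=\Phi$.

For separated points, $\Phi$ vanishes exactly when $S$ does. If $S(p,q)\neq0$, the inverses $w_{qp}/\Phi$ and $v_{qp}/\Phi$ have non-zero coefficients, and Lemma~\ref{lem:twist} gives all the conditions of Definition~\ref{def:mstr}. If $S(p,q)=0$, then $w_{pq}$ and $v_{pq}$ are zero divisors. This proves (i).

Every component of $\rc$ is a finite covering of the line with coordinate $(\xi_0^N:\zeta_0^N)$. So a generic pair of its points is separated, and $S(p,p)=N\prod_i(\xi_i\zeta_i)^{N-1}$ is generically non-zero. Hence $S$ does not vanish identically on the square of the component. Together with Theorem~\ref{thm:star}(ii), this proves (ii).

\step{Step 4: the excluded moduli.}
Let $\psi=1$, and suppose first that all $\kappa_i\ne0$. In \eqref{eq:Gamma}, use $\Tr(R_kR_l)=M\chi(k,-k)\delta_{k+l,0}$. By \eqref{eq:T0},
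\[
e_k(p,q)e_{-k}(q,p)\chi(k,-k)=\prod_i\frac{\hat\lambda_i-\hat\mu_i}{\omega^{\partial k_i}\hat\lambda_i-\hat\mu_i}.
\]
Together with \eqref{eq:hatPhi}, this gives
\begin{equation}\label{eq:GammaPotts}
\Gamma_{pq}=\frac1{S(p,q)}\sum_{k\in G}\Big(\prod_i\sum_{j=0}^{N-1}(\omega^{\partial k_i}\hat\lambda_i)^j\hat\mu_i^{N-1-j}\Big)X_k\otimes X_{-k}.
\end{equation}
Formula \eqref{eq:GammaPotts} and the relation \eqref{eq:ss} are statements about $w$ alone. By continuity, they remain true when some $\kappa_i=0$, and $w$ remains admissible by Lemmas~\ref{lem:twist} and~\ref{lem:inv}. But then $\hat\lambda_i^N=\hat\mu_i^N$, so the $i$-th inner sum vanishes for all but one residue of $\partial k_i$. Thus $\Gamma$ is degenerate, and (iii) follows from Theorem~\ref{thm:star}.\qed

\section{Exchanging the two multisets of dimensions}

\begin{theorem}\label{thm:exchange}
\leavevmode
\begin{enumerate}
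\item[(i)] Let $3\nmid n$, and let all $\kappa_i$ be non-zero. Every component of $\rc$ carries a solution of the MSTR whose multisets $\dim A$ and $\dim B$ are those of Kashaev's solution, exchanged.
\item[(ii)] For every $d\not\equiv2\pmod 4$, there is a constant solution with $\dim A=\langle d\rangle$ and $\dim B=\langle1^{d^2}\rangle$.
\item[(iii)] There is no solution, constant or rapidity-dependent, with $\dim A=\langle2\rangle$ and $\dim B=\langle1^4\rangle$.
\end{enumerate}
\end{theorem}

\subsection{Proof of (i) and (ii)}
In Section~\ref{sec:twist}, passing from $\psi=1$ to $\psi=\chi$ exchanges the algebras $P$ and $Q$. So we must decide when $\chi$ is regular.

Define an automorphism $\sigma$ of $G$ by $\chi(y,x)=\chi(\sigma x,y)^{-1}$. In $\mathcal T_\chi$, the monomial $X_lY_k$ commutes with all $X_y$ if and only if $(1+\sigma)l=\sigma k$. It commutes with all $Y_y$ if and only if $l=(1+\sigma)k$. Hence $\chi$ is regular exactly when $1+\sigma+\sigma^2$ is injective. Also, $P$ is simple exactly when $1+\sigma$ is injective.

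For the chiral Potts bicharacter, $(\sigma x)_i=x_{i+1}$, and $1+\sigma+\dots+\sigma^{n-1}=0$ on $G$. If $3\nmid n$, this polynomial and $1+\sigma+\sigma^2$ generate the unit ideal of $\Z[\sigma]$. So $\chi$ is regular, and (i) follows from Theorem~\ref{thm:potts} with $\psi=\chi$.

For (ii), write $d=2^jd'$ with $d'$ odd and $j\ne1$. Let $\mathcal O=\Z/d'\Z\times\mathbb F_{2^j}$, where the second factor is omitted if $j=0$. This ring contains an element $\tau$ such that $\tau$ and $1-\tau$ are both units. It also has an additive character $\varepsilon$ for which the pairing $\varepsilon(xy)$ is non-degenerate. Take
\[
G=\mathcal O^2,\qquad \chi(x,y)=\varepsilon(x^{\mathsf T}\Theta y),\qquad \Theta=\begin{pmatrix}1&1\\0&\tau\end{pmatrix}.
\]
Then $\sigma^{\mathsf T}=-\Theta^{\mathsf T}\Theta^{-1}$ has determinant $1$ and trace $\tau^{-1}-2$. Therefore
\[
(1+\sigma)^2=\tau^{-1}\sigma,\qquad 1+\sigma+\sigma^2=(\tau^{-1}-1)\sigma,
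\]
and both are invertible. Example~\ref{ex:gauss} with $\psi=\chi$ gives a solution with $P\simeq\End(\C^d)$ and $Q\simeq\C^{d^2}$.\qed

\subsection{Proof of (iii)}
Suppose that a solution exists. Then $P=\End(a)$ with $\dim a=2$, and $v$ is a basis $v^1,\dots,v^4$ of $P$ consisting of invertible elements, each of which satisfies \eqref{eq:mstr}. We pass to the exterior square
\[
\Lambda^2H=U\oplus U',\qquad U=S^2a\otimes\Lambda^2a\simeq\mathfrak{sl}(a),\qquad U'=\Lambda^2a\otimes S^2a .
\]
The two three-dimensional summands are orthogonal for the wedge product, which is a non-degenerate symmetric form. An invertible $f\in P$ acts by $\det f\cdot(\Ad f\oplus1)$. Write $\hat w=\Lambda^2w$, and denote its off-diagonal blocks by $\beta\colon U'\to U$ and $\beta'\colon U\to U'$. For an operator $T$ on $\Lambda^2H$, let $[T]$ be its block $U'\to U'$.

\step{Step 1: $\beta$ and $\beta'$ have rank at least two.}
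Under the standard isomorphism $\mathfrak{sl}(H)\simeq\mathfrak{so}(\Lambda^2H)\simeq\Lambda^2(\Lambda^2H)$, the subalgebra $\mathfrak{sl}(a)\subset P$ corresponds to $\Lambda^2U$. If $\dim\ker\beta'\ge2$, then $\hat w$ maps a plane of $U$ into $U$. Taking the exterior square of this plane, we find non-zero traceless $f,g\in P$ with $wfw^{-1}=g$. Then $\theta_w(1\otimes f-g\otimes1)=0$, which contradicts admissibility. The same argument applies to $w^{-1}$. As $\hat w^{-1}$ is proportional to the transpose of $\hat w$, it gives the claim for $\beta$.

\step{Step 2: determinants.}
Put
\[
\epsilon_b=\frac{\det v^b_{qr}\,\det v^b_{pq}}{\det v^b_{pr}}.
\]
The determinant of \eqref{eq:mstr} shows that $\epsilon_b^2$ does not depend on $b$. So $\epsilon_b/\epsilon_4$ is a constant sign on the irreducible variety $\mathcal X^3$. Let $\rho^b=v^b(v^4)^{-1}$. Multiplying \eqref{eq:mstr} for $v^b$ by the inverse of \eqref{eq:mstr} for $v^4$, we get
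\[
w_{pq}\rho^b_{pr}w_{pq}^{-1}=v^b_{qr}\,w_{pr}\rho^b_{pq}w_{pr}^{-1}\,(v^4_{qr})^{-1}.
\]
Therefore the function $J(p,q,r)=[\hat w_{pq}(\Ad\rho^b_{pr}\oplus1)\hat w_{pq}^{-1}]$ satisfies
\[
J(p,q,r)=\frac{\epsilon_b}{\epsilon_4}\,J(p,r,q).
\]
Since $J$ involves only the pairs $(p,q)$ and $(p,r)$, it is defined at a generic point of the diagonal $r=q$. It is non-zero there, because the operator in brackets fixes a four-dimensional subspace pointwise, and such a subspace meets $U'$ non-trivially. Hence $\epsilon_b=\epsilon_4$ for all $b$.

\step{Step 3: contradiction.}
The exterior square of \eqref{eq:mstr} gives
\[
\beta'_{pq}\Ad(v^b_{pr})\beta_{qr}+[\hat w_{pq}][\hat w_{qr}]=\epsilon_b[\hat w_{pr}].
\]
Subtracting the equation for $b=4$, we obtain
\[
\beta'_{pq}\,(\Ad\rho^b_{pr}-1)\,\Ad(v^4_{pr})\beta_{qr}=0,\qquad b=1,2,3 .
\]
Each of these $\rho^b$ is non-scalar, so $\Ad\rho^b-1$ has a one-dimensional kernel in $\mathfrak{sl}(a)$. By Step~1, $(\Ad\rho^b_{pr}-1)\Ad(v^4_{pr})\beta_{qr}\ne0$, and $\ker\beta'_{pq}$ has dimension at most one. So $\ker\beta'_{pq}$ is spanned by a single non-zero $f\in\mathfrak{sl}(a)$, which lies in the image of $\Ad\rho^b_{pr}-1$ for $b=1,2,3$. It follows that $\tr(f\rho^b_{pr})=0$ for these $b$, and also for $b=4$, since $\rho^4=1$. But the $\rho^b_{pr}$ form a basis of $P$, so $f=0$. This is a contradiction.\qed

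\begin{remark}
If $3\mid n$, the vector $(0,1,-1,0,1,-1,\dots)$ lies in the kernel of $1+\sigma+\sigma^2$, so the construction in (i) does not apply. For $(n,N)=(3,2)$, part (iii) shows that no other construction can succeed. We have not decided whether rapidity-dependent solutions with exchanged dimensions exist in the remaining cases with $3\mid n$. Nor have we decided whether (ii) extends to $d=6,10,14,\dots$.\hfill$\diamond$
\end{remark}

\end{document}
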